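# A short proof that nonseparating curve graphs are uniformly hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rasmussen proved that the graphs of nonseparating curves of oriented finite-type surfaces are hyperbolic, with a constant independent of the surface. We give a proof that needs no analysis of intersection patterns and treats all positive genera at once. It consists of three short lemmas. In the main one, a mod 2 cocycle produces a common neighbour of two bicorn curves.

## 1. Introduction

Let $S$ be a connected oriented surface of finite type and genus $g\ge 1$. A *curve* is a simple closed curve. For isotopy classes $a,b$, let $i(a,b)$ be the least number of common points of curves representing them.

Let $\mathcal N_k(S)$ be the graph whose vertices are the isotopy classes of nonseparating curves, with distinct $a,b$ adjacent when $i(a,b)\le k$. The usual nonseparating curve graph is $\mathcal N_0(S)$ for $g\ge2$ and $\mathcal N_1(S)$ for $g=1$. The graph $\mathcal{NS}(S)$ of [R] is $\mathcal N_2(S)$. A connected graph is *$\delta$-hyperbolic* if each side of each geodesic triangle lies in the closed $\delta$-neighbourhood of the union of the other two.

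**Theorem** (Rasmussen [R, Theorem 1.1]). *There is a constant $\delta$ such that, for every $S$ as above, the graphs $\mathcal N_1(S)$ and $\mathcal N_2(S)$, and also $\mathcal N_0(S)$ if $g\ge 2$, are connected, $\delta$-hyperbolic and of infinite diameter.*

### Previous work

Masur and Minsky [MM] proved that curve graphs are hyperbolic. Uniform constants were obtained independently by Aougab, Bowditch [B], Clay–Rafi–Schleimer, and Hensel–Przytycki–Webb [HPW]. Przytycki and Sisto [PS] then gave a very short proof for closed surfaces using *bicorns*, which Katayama and Kuno [KK] have refined.

For nonseparating curves, hyperbolicity with a constant that may depend on $S$ is due to Hamenstädt [H], and can also be deduced from Masur–Schleimer [MS]. Rasmussen proved uniformity using nonseparating bicorns, answering a question of Aramayona and Valdez [AV]. His is the simplest earlier proof that I know. Kuno [K] adapted it to nonorientable surfaces.

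### What is new

We keep the framework of [PS] and [R], which is to show that the nonseparating bicorns of two curves form a connected set and that these sets form slim triangles. These two statements carry the difficulty, and we give new proofs of both.

* **Connectedness.** In [R, Claim 3.4], one side of a bicorn is extended. The result may separate, and repairing this leads to cases on intersection signs, four intersection patterns, and auxiliary bicorns. We shorten the other side past one corner and take *any* nonseparating bicorn based on the shortened arc. It automatically meets the old bicorn in a single arc (Lemma 2).

* **Slimness.** In [R, Claim 3.5], the returning arcs of a third curve are sorted by side and shown to be nested or disjoint. A curve is built by surgery along the maximal ones, and its intersections are counted. We replace all of this by one fact: a cohomology class that vanishes on a subcomplex is represented by a cocycle that vanishes there (Lemma 3).

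Both arguments work in $\mathcal N_1(S)$, whereas those of [R] work in $\mathcal N_2(S)$. The separate surgery lemma [R, Lemma 3.1] and its genus one variant are no longer needed.

Two further ideas are borrowed. Lemma 1(ii), which we reprove, appears within the proof of [R, Claim 3.5]. Choosing a minimal subarc of the third curve, as we do in Lemma 3, comes from [HPW] and [PS].

Like [PS] and [R], we use the following general criterion. Here $B_r$ denotes the closed $r$-neighbourhood.

**Criterion** ([MS, Theorem 3.15], [B, Proposition 3.1]). *Let $X$ be a graph and $h\ge0$. Suppose that each pair of vertices $a,b$ is assigned a set of vertices $L(a,b)=L(b,a)$ containing $a$ and $b$, such that:*

* **(A)** *$L(a,b)$ has diameter at most $h$ whenever $d(a,b)\le 1$;*
* **(B)** *$L(a,b)$ spans a connected subgraph;*
* **(C)** *$L(a,b)\subset B_h\big(L(a,x)\cup L(x,b)\big)$ for every vertex $x$.*

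*Then $X$ is hyperbolic, with a constant depending only on $h$.*

An optional appendix proves the case we use and shows that $\mathcal N_1(S)$ is $56$-hyperbolic.

## 2. Bicorns

Replacing $S$ by its interior, write $S=\Sigma\setminus P$ with $\Sigma$ closed and $P$ finite. Give $S$ a complete finite-area hyperbolic metric, or a flat metric if $S$ is the closed torus. Identify each vertex with a fixed geodesic representative. Distinct vertices $a,b$ are then transverse and meet in exactly $i(a,b)$ points. Arcs are compact and embedded, and $d$ denotes distance in $\mathcal N_1(S)$.

Homology and cohomology have coefficients in $\mathbb Z/2$. A curve in $S$ is nonseparating if and only if its class in $H_1(\Sigma)$ is nonzero. Call a finite graph $K\subset S$ **null** if the map $H_1(K)\to H_1(\Sigma)$ is zero.

We will use the following observation.

> $(*)$ If the intersection of two curves $c,c'$ is a single arc, then $i(c,c')\le1$.

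Indeed, a regular neighbourhood of the arc is a disc that each curve crosses in one chord. The chords can be straightened so that they meet at most once.

A **bicorn** of distinct vertices $a,b$ is a curve $\alpha\cup\beta$, where $\alpha\subset a$ and $\beta\subset b$ are arcs with the same endpoints and no other common point. Define
$$L(a,b)=\{a,b\}\cup\{\text{isotopy classes of nonseparating bicorns of } a \text{ and } b\},$$
and $L(a,a)=\{a\}$. These sets are finite. A bicorn requires two intersection points, so
$$L(a,b)=\{a,b\}\quad\text{if } d(a,b)\le 1. \tag{1}$$

Let $\alpha$ be any arc of $a$. A **return** of $b$ to $\alpha$ is an arc $\beta\subset b$ with $\beta\cap\alpha=\partial\beta$. Together with the subarc of $\alpha$ between its endpoints, a return forms a bicorn. Call the return **good** if this bicorn is nonseparating.

## 3. Three lemmas

**Lemma 1.** *Let $a\neq b$ be vertices and let $\alpha$ be an arc of $a$.*

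*(i) If an arc $\gamma\subset b$ contains no good return to $\alpha$, then $\alpha\cup\gamma$ is null.*

*(ii) If $|\alpha\cap b|\ge2$, then $b$ contains a good return to $\alpha$.*

*Proof.* In case (ii), put $\gamma=b$. Delete from $\alpha\cup\gamma$ the interiors of all returns contained in $\gamma$. What remains is a forest containing $\alpha$, so the bicorns of these returns generate $H_1(\alpha\cup\gamma)$. If no return is good, then $\alpha\cup\gamma$ is null. This proves (i). It also proves (ii), since $b$ is not null. ∎

**Lemma 2.** *The set $L(a,b)$ spans a connected subgraph of $\mathcal N_1(S)$. Moreover, if $i(a,b)\le 2$ then $d(a,b)\le2$.*

*Proof.* By (1) we may assume $i(a,b)\ge2$. Apply Lemma 1(ii) to an arc of $a$ containing $a\cap b$. The resulting nonseparating bicorn meets $a$ in a single arc, so it is within distance $1$ of $a$ by $(*)$. If $i(a,b)=2$, it also meets $b$ in a single arc, which proves the second assertion.

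It remains to join each nonseparating bicorn $c=\alpha\cup\beta$ to $b$ inside $L(a,b)$. We induct on $|\alpha\cap b|$. If this number is $2$, then $c\cap b=\beta$ and $(*)$ applies.

Otherwise, let $p,q$ be the endpoints of $\alpha$. Shorten $\alpha$ slightly at $p$ to obtain an arc $\alpha_0$ with $\alpha_0\cap b=(\alpha\cap b)\setminus\{p\}$. By Lemma 1(ii), $b$ contains a good return $\beta'$ to $\alpha_0$. Let $c'=\alpha'\cup\beta'$ be its bicorn, where $\alpha'\subset\alpha_0$. Then
$$|\alpha'\cap b|<|\alpha\cap b|\qquad\text{and}\qquad c\cap c'=\alpha'\cup(\beta\cap\beta').$$
The interior of $\beta'$ is a component of $b\setminus\alpha_0$, and $\beta\setminus\{q\}$ is a connected subset of $b\setminus \alpha_0$. So either $\beta$ misses the interior of $\beta'$, or $\beta\subset\beta'$ and $q$ is an endpoint of $\beta'$. Accordingly, $c\cap c'$ is the arc $\alpha'$ or the arc $\alpha'\cup\beta$. Thus $d(c,c')\le1$ by $(*)$, and the induction hypothesis applies to $c'$. ∎

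**Lemma 3.** *For all vertices $a,b,x$, we have $L(a,b)\subset B_2\big(L(a,x)\cup L(x,b)\big)$.*

*Proof.* We may assume that $a,b,x$ are distinct, and we need only consider a nonseparating bicorn $c=\alpha\cup\beta$ of $a$ and $b$. If $x$ meets each of $\alpha$ and $\beta$ at most once, then $i(c,x)\le2$, so $d(c,x)\le2$ by Lemma 2.

Otherwise, by Lemma 1(ii), $x$ contains a good return to $\alpha$ or to $\beta$. Let $\xi$ be a shortest arc among all good returns of both kinds. By symmetry, assume that it is a return to $\beta$. Its bicorn $c'\subset\xi\cup\beta$ belongs to $L(x,b)$. We show that $d(c,c')\le 2$.

Triangulate $\Sigma$ so that $P,\alpha,\beta,\xi$ are subcomplexes and each of $\alpha,\xi$ has at least three edges. Remove the first and last edges from $\alpha$ and from $\xi$ to obtain arcs $\alpha^-$ and $\xi^-$. Both are disjoint from $\beta$. By the choice of $\xi$, the arc $\xi^-$ contains no good return to $\alpha$, so $\alpha\cup\xi^-$ is null by Lemma 1(i). Hence the disjoint union
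$$K=\beta\ \sqcup\ (\alpha^-\cup\xi^-)$$
is null. It contains all but two edges of $c$, and all but two edges of $c'$.

The classes $[c],[c']\in H_1(\Sigma)$ are nonzero, so over $\mathbb Z/2$ they are equal or linearly independent. Hence there is a simplicial $1$-cocycle $z$ on $\Sigma$ with
$$z(c)=z(c')=1.$$
Since $K$ is null, $z|_K$ is the coboundary of a $0$-cochain on $K$. Extend this cochain by zero and subtract its coboundary from $z$. Now $z$ vanishes on every edge of $K$. The number of edges of $c$ on which $z=1$ is odd and at most two, so it is exactly one. The same holds for $c'$.

Since $z$ is a cocycle, each triangle has zero or two edges on which $z=1$. Whenever there are two, join their midpoints across the triangle. These segments form a disjoint union of curves in $S$ that crosses $c$ exactly once and $c'$ exactly once. Let $e$ be the component that crosses $c$. It is nonseparating because it crosses a closed curve exactly once, and it meets $c'$ at most once. Therefore $d(c,e)\le1$ and $d(e,c')\le1$. ∎

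## 4. Proof of the theorem

**Hyperbolicity.** Statement (1) and Lemmas 2 and 3 give (A), (B) and (C) with $h=2$. So $\mathcal N_1(S)$ is connected and hyperbolic, with a constant independent of $S$.

Write $d_k$ for distance in $\mathcal N_k(S)$. On vertices, Lemma 2 gives
$$d_2\le d_1\le 2d_2.$$
Suppose $g\ge2$ and $i(a,b)=1$. A regular neighbourhood of $a\cup b$ is a one-holed torus. Its complement has positive genus, so it contains a nonseparating curve disjoint from $a$ and $b$. Thus
$$d_1\le d_0\le 2d_1\qquad(g\ge2).$$
A geodesic space quasi-isometric to a $\delta$-hyperbolic one is hyperbolic, with a constant depending only on $\delta$ and the quasi-isometry constants [BH, Theorem III.H.1.9]. So one constant serves for all the graphs in the theorem.

**Infinite diameter.** By the inequalities above, it suffices to treat $\mathcal N_1(S)$. Filling in the punctures maps the vertices of $\mathcal N_1(S)$ onto those of $\mathcal N_1(\Sigma)$. This map does not increase intersection numbers, and hence does not increase distances. So we may assume $S=\Sigma$.

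If $g=1$, then $\mathcal N_1(\Sigma)$ is the Farey graph, which has infinite diameter. If $g\ge2$, we use the classical fact that the ordinary curve graph $\mathcal C(\Sigma)$ has infinite diameter ([MM, Theorem 1.1]; see [PS, §3] for a short proof). Every essential curve is disjoint from some nonseparating curve, so the nonseparating curves form an unbounded subset of $\mathcal C(\Sigma)$. The subgraph $\mathcal N_0(\Sigma)$ that they span therefore has infinite diameter, and so does $\mathcal N_1(\Sigma)$. ∎

**Remark.** Sections 2 and 3 never use an orientation. They therefore also prove that $\mathcal N_1$ and $\mathcal N_2$ are uniformly hyperbolic for nonorientable finite-type surfaces of negative Euler characteristic, a result due to Kuno [K].

## Appendix. The criterion, with an explicit constant

This appendix is not needed for the proof above. We run the standard argument, following [B], to deduce directly from (1) and Lemmas 2 and 3 that $\mathcal N_1(S)$ is $56$-hyperbolic.

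**Step 1.** *If $\gamma$ is an edge path from $a$ to $b$ of length at most $2^k$, then $L(a,b)\subset B_{2k}(\gamma)$.*

For $k=0$ this is (1). For $k>0$, split $\gamma$ into two paths of length at most $2^{k-1}$, and use Lemma 3 and induction.

**Step 2.** *If $\gamma$ is a geodesic between vertices $a$ and $b$, then $L(a,b)\subset B_{16}(\gamma)$.*

Let $v_0,\dots,v_n$ be the vertices of $\gamma$. For $j\le k$, put $L_{jk}=L(v_j,v_k)$ and $\gamma_{jk}=\{v_j,\dots,v_k\}$. Choose $j\le k$ and $w\in L_{jk}$ to maximize $M=d(w,\gamma_{jk})$.

Let $v_{r_0}$ and $v_{s_0}$ be the first and last vertices of $\gamma_{jk}$ within $M+4$ of $w$. Put $r=\max(j,r_0-1)$ and $s=\min(k,s_0+1)$. Then $s-r\le2M+10$. Two applications of Lemma 3 give
$$w\in B_4(L_{jr}\cup L_{rs}\cup L_{sk}).$$
If $r=j$, then $L_{jr}\subset L_{rs}$. If $r>j$, then $d(w,\gamma_{jr})>M+4$, so $d(w,L_{jr})>4$ by the maximality of $M$. The same reasoning applies to $L_{sk}$. Hence $w\in B_4(L_{rs})$, and Step 1 gives
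$$M\le 4+2\lceil\log_2(2M+10)\rceil .$$
This forces $M\le16$.

**Step 3.** *Every vertex $v$ of such a geodesic lies in $B_{32}(L(a,b))$.*

The vertex $v$ splits $\gamma$ into two subpaths, whose $16$-neighbourhoods cover $L(a,b)$. By Lemma 2, there are $w,w'\in L(a,b)$ with $d(w,w')\le1$ that lie within $16$ of vertices $u,u'$ of the first and second subpath respectively. Then $d(u,u')\le33$. So $v$ is within $16$ of $u$ or $u'$, and hence within $32$ of $w$ or $w'$.

**Step 4.** *Geodesic triangles are $56$-slim.*

Replace each side by the maximal edge path that it contains, which may be a single vertex. If a side lies in the interior of an edge, replace it by an endpoint of that edge. This gives geodesics $\gamma_1,\gamma_2,\gamma_3$ within Hausdorff distance $1$ of the sides. At each corner of the triangle, the two corresponding endpoints are equal or adjacent.

The endpoints $a,b$ of $\gamma_1$ are thus joined by a chain of five geodesics: $\gamma_2$, $\gamma_3$, and three of length at most $1$. Three rounds of Lemma 3, followed by (1) and Step 2, give
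$$L(a,b)\subset B_{6+16}(\gamma_2\cup\gamma_3).$$
By Step 3, every point of the first side lies within $1+32+22+1=56$ of the union of the other two sides. ∎
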